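\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{exa}{Example}[subsection]
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Hamiltonian of a Quantum Stochastic Cocycle]{Selfadjoint Relations and the Hamiltonian of an Arbitrary Quantum Stochastic Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

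\begin{document}
\begin{abstract}
The strongly continuous contraction cocycles on Boson Fock space are classified by maximal dissipative relations. The generator of the associated semigroup is calculated together with its exact domain. Necessary and sufficient conditions for unitarity are proved. This gives the Hamiltonian of every strongly continuous unitary cocycle, whether or not it solves a quantum stochastic differential equation.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper has three aims. The first is to attach coefficients to every strongly continuous contraction cocycle $U_t$ on Fock space. The second is to express through them the generator $-iH$ of the semigroup $W(t)=\Theta(t)U_t$, where $\Theta(t)$ is the time shift, and to find its exact domain. The third is to decide for which coefficients $H$ is selfadjoint.

We start from the main theorem of von Waldenfels \cite{vW}. Let
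\[
\M=\begin{pmatrix}G&M_{-1}\\ M_1&M_0\end{pmatrix}
\]
be bounded and selfadjoint. Let $U_t$ solve the Hudson--Parthasarathy equation of multiplicity one
\begin{equation}\label{HP}
\frac{d}{dt}U_t=A_1a_t^+U_t+A_0a_t^+U_ta_t+A_{-1}U_ta_t+BU_t,\qquad U_0=1,
\end{equation}
where, with $C=(i-M_0/2)^{-1}$,
\begin{equation}\label{coef}
A_1=CM_1,\quad A_0=CM_0,\quad A_{-1}=M_{-1}C,\quad B=-iG-\tfrac i2M_{-1}CM_1 .
\end{equation}
Then $H$ is the closure of a certain restriction of
\begin{equation}\label{formal}
i\hat\partial+M_1\hat\fa^++M_0\hat\fa^+\hat\fa+M_{-1}\hat\fa+G .
\end{equation}
Here $\fa_\pm$ annihilates a particle at $\pm0$, $\hat\fa=\frac12(\fa_++\fa_-)$, and $\hat\partial$ is the symmetric derivative.

The problem of describing $H$ is due to Accardi \cite{Acc}. Chebotarev \cite{Che} reduced it, for commuting coefficients, to a boundary problem in Fock space, and asked for necessary and sufficient conditions of essential selfadjointness. Gregoratti \cite{Gre} found a core for all bounded coefficients and any multiplicity. Quezada Batalla and Gonz\'alez-Gaxiola \cite{QG} treated a class of unbounded noncommuting coefficients. All these papers begin with an equation of type \eqref{HP}. By an example of Journ\'e \cite{Jou}, a strongly continuous unitary cocycle need not satisfy one.

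Contraction cocycles have been described infinitesimally when they are weakly differentiable (Fagnola \cite{Fag}, Lindsay and Wills \cite{LW}) and when they are holomorphic (Lindsay and Sinha, see \cite{Lin}). For general cocycles there is a characterization by inequalities for a whole family of semigroups, stated in \cite{LW}. We know of no earlier infinitesimal one.

Our description comes from rereading \eqref{formal}. Let $\partial=\sum_i\partial/\partial t_i$, taken off the hyperplanes $t_i=0$. Formally $\hat\partial=\partial+\hat\fa^+(\fa_+-\fa_-)$. So \eqref{formal} maps $\psi$ to a function $\hat H\psi$, without singular part, when
\begin{equation}\label{bp}
\M\binom{\psi}{\hat\fa\psi}\ \ni\ \binom{\hat H\psi-i\partial\psi}{i(\fa_--\fa_+)\psi}.
\end{equation}
In the sense of distributions, \eqref{bp} is meaningful for an unbounded operator $\M$ which does not split into four entries, and even for a linear relation. We let $\hat H$ act on all $\psi$ for which \eqref{bp} holds and for which $\fa_+\psi$ is square integrable on each sector with a fixed number of particles to the right of $0$. For arbitrary separable initial and multiplicity spaces we prove the following.

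\begin{enumerate}
\item The strongly continuous contraction cocycles correspond bijectively to the maximal dissipative relations $\M$ which satisfy a nondegeneracy condition. This condition is void when $\M$ is an operator (Theorem \ref{class}).
\item For each of these cocycles, $H$ is the restriction of $\hat H$ by one explicit condition at infinite particle number (Theorem \ref{gen}).
\item The cocycle is unitary iff $\hat H$ is selfadjoint, and this holds iff $\M$ is selfadjoint and both $\M$ and $-\M$ are non-explosive. In that case $H=\hat H$ with equality of domains (Theorem \ref{main}).
\end{enumerate}

For unitary cocycles the map $\M\mapsto H$ is continuous in both directions with respect to strong resolvent convergence. Two examples show that the choice of domain matters. If the traces $\fa_\pm\psi$ are required to lie in the Fock space, as they do in \cite{Gre,vW}, the domain may fail to be dense. If our integrability condition is dropped, symmetry fails even for scalar coefficients.

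Several tools are borrowed. After a change of variables our relations are the scattering passive system nodes of linear systems theory \cite{AN,Sta}, and the Cayley transform of Subsection 2.1 is standard there. Approximation of cocycles by repeated interactions is studied in \cite{AP}, and by means of associated semigroups in \cite{BGL}. Lemma \ref{tanex} is essentially contained in \cite{LW}, which builds on \cite{Jou,Fag}. Non-explosion is Chebotarev's criterion for the conservativity of a minimal dynamical semigroup, see \cite{CF}. Its connection with isometry is known for solutions of quantum stochastic differential equations \cite{Moh,Fag}. The idea of reading off the traces from the resolvent is taken from \cite{vW}.

\section{Cocycles and Coefficient Relations}

\subsection{Notations}

Hilbert spaces are complex and separable, and scalar products are linear in the second variable. We fix an initial space $\kk$ and a multiplicity space $\zz$, and put $\uu=\kk\otimes\zz$. For a vector $\xi$ we write $E_\xi x=x\otimes\xi$. Operators are identified with their ampliations.

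For $I\subset\R$ let $\F_I$ be the symmetric Fock space over $L^2(I;\zz)$, with vacuum $\Phi$ and exponential vectors $e(f)=(f^{\otimes k})_{k\ge0}$. An element of $\Gamma=\kk\otimes\F_\R$ is a sequence of symmetric functions $\psi_k\in L^2(\R^k;\kk\otimes\zz^{\otimes k})$ with
\[
\|\psi\|^2=\int\|\psi(w)\|^2dw=\sum_{k\ge0}\frac1{k!}\int_{\R^k}\|\psi_k\|^2<\infty .
\]
We identify $x\in\kk$ with $x\otimes\Phi$. For $u\in\uu$ we regard $u\1_I$ as a one particle vector. The number of particles in $I$ is $N_I$, and $N_+=N_{]0,\infty[}$, $N_-=N_{]-\infty,0[}$. Put
\begin{align*}
(\Theta(t)\psi)_k(t_1,\dots,t_k)&=\psi_k(t_1+t,\dots,t_k+t),\\
(a(s)\psi)_k(t_1,\dots,t_k)&=\psi_{k+1}(s,t_1,\dots,t_k)\in\uu\otimes\zz^{\otimes k}.
\end{align*}
Then $a(s)\Theta(t)=\Theta(t)a(s+t)$ and $N_I\Theta(t)=\Theta(t)N_{I+t}$. For $F\ge0$ symmetric in $w$, the sum integral lemma gives
\begin{equation}\label{SI}
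\iint F(s,w)\|(a(s)\psi)(w)\|^2ds\,dw=\int\|\psi(w)\|^2\sum_{s\in w}F(s,w\setminus s)\,dw .
\end{equation}

A \emph{generator} always means the generator of a strongly continuous semigroup. If one generator extends another, the two are equal.

\subsection{Cocycles}

\begin{defi}
A \emph{cocycle} is a family of contractions $U_t$ on $\kk\otimes\F_{[0,t]}$, $t\ge0$, such that $W(t)=\Theta(t)U_t$ is a strongly continuous semigroup on $\Gamma$. The generator of $W$ is denoted by $-iH$.
\end{defi}

The semigroup law says that $U_{s+t}=U_s^{s+t}U_s$, where $U_s^{s+t}=\Theta(-s)U_t\Theta(s)$ acts on $\kk\otimes\F_{[s,s+t]}$. Hence, for $c,d\in\zz$,
\[
P^{c,d}_t=E_{e(c\1_{[0,t]})}^*U_tE_{e(d\1_{[0,t]})}
\]
is a strongly continuous semigroup on $\kk$. These are the \emph{associated semigroups}. If step functions $f,g$ on $[0,t]$ take the values $c_j,d_j$ on consecutive intervals of lengths $s_1,\dots,s_r$, then
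\begin{equation}\label{prod}
E_{e(f)}^*U_tE_{e(g)}=P^{c_r,d_r}_{s_r}\cdots P^{c_1,d_1}_{s_1}.
\end{equation}
So the associated semigroups determine $U$.

Conversely, contractions $U_t$ on $\kk\otimes\F_{[0,t]}$ which satisfy \eqref{prod} for some strongly continuous semigroups form a cocycle. Indeed, \eqref{prod} gives the semigroup law for $W$ and weak continuity at $0$, which for contractions implies strong continuity.

In particular, if $R_t$ is the second quantized reflection of $[0,t]$, then $\tilde U_t=R_tU_t^*R_t$ is a cocycle with associated semigroups $\tilde P^{c,d}_t=(P^{d,c}_t)^*$. It is Journ\'e's \emph{dual cocycle}.

\subsection{Coefficient Relations}

A relation in $\kk\oplus\uu$ is a linear space $\M$ of pairs $(p,q)$ of vectors of $\kk\oplus\uu$. Operators are identified with their graphs, and $-\M=\{(p,-q):(p,q)\in\M\}$. The adjoint $\M^*$ consists of the pairs $(p',q')$ with $\ip{p'}{q}=\ip{q'}{p}$ for all $(p,q)\in\M$. The relation is symmetric if $\M\subset\M^*$, and selfadjoint if $\M=\M^*$.

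\begin{defi}
$\M$ is a \emph{coefficient relation} if
\begin{itemize}
\item[(a)] $\im\ip pq\le0$ for all $(p,q)\in\M$;
\item[(b)] $\{2p+iq:(p,q)\in\M\}=\kk\oplus\uu$;
\item[(c)] $(0,q)\in\M$ and $q\in\kk\oplus0$ imply $q=0$.
\end{itemize}
\end{defi}

Conditions (a) and (b) say that $-i\M$ is maximal dissipative. They imply that $\M$ is closed, and they hold for every selfadjoint relation. Condition (c) holds for every operator.

We shall mostly work with the subspace
\[
\cN=\Big\{(x,u,v,y):\big((x,\tfrac12(u+y)),\,(iv,i(y-u))\big)\in\M\Big\}
\]
of $\kk\oplus\uu\oplus\kk\oplus\uu$, which determines $\M$. For a bounded selfadjoint $X$ on $\kk$ put
\[
Q_X(x,u,v,y)=2\re\ip x{Xv}+\ip y{Xy}-\ip u{Xu},\qquad Q=Q_1 .
\]
In these variables $2\im\ip pq=Q(x,u,v,y)$ and $2p+iq=(2x-v,2u)$. So (a) means $Q\le0$ on $\cN$, and symmetry means $Q=0$ on $\cN$. Condition (c) means that $(0,0,v,0)\in\cN$ only for $v=0$. For a bounded selfadjoint $\M$, solving for $v$ and $y$ shows that $\cN$ is given by
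\begin{equation}\label{bdd}
v=Bx+A_{-1}u,\qquad y=A_1x+(1+A_0)u
\end{equation}
with the coefficients \eqref{coef}.

\begin{lem}\label{Lam}
Let $\cN$ be any closed subspace on which $Q\le0$. For $\lambda>0$ and $c,d\in\zz$ with $4\|c\|^2\le\lambda$ and $4\|d\|^2\le\lambda$, put
\[
\Lambda_{\lambda,c,d}(x,u,v,y)=(\lambda x-v-E_c^*y,\ u-x\otimes d).
\]
Then $\|\nu\|\le C_\lambda\|\Lambda_{\lambda,c,d}\nu\|$ for $\nu\in\cN$, where $C_\lambda$ is a continuous function of $\lambda$ alone. If one of the maps $\Lambda_{\lambda,c,d}:\cN\to\kk\oplus\uu$ has dense range, all are bijective.
\end{lem}
\begin{proof}
From $Q\le0$ we get $2\lambda\|x\|^2+\|y\|^2\le\|u\|^2+2\re\ip x{\lambda x-v}$, hence
\[
\lambda\|x\|^2+\|y\|^2\le\|u\|^2+\lambda^{-1}\|\lambda x-v\|^2 .
\]
If $\Lambda_{\lambda,c,d}\nu=(x',u')$, the right side is at most
\[
2\|u'\|^2+\tfrac\lambda2\|x\|^2+\tfrac2\lambda\|x'\|^2+\tfrac12\|y\|^2 .
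\]
This bounds $x$ and $y$, and then $u$ and $v$. In particular the ranges are closed. The set of admitted $(\lambda,c,d)$ is convex, so the last assertion follows by the method of continuity.
\end{proof}

\begin{lem}\label{K}
Let $\M$ be a coefficient relation. The formula
\[
K_{c,d}\,x=v+E_c^*y,\qquad (x,x\otimes d,v,y)\in\cN,
\]
defines a generator. Its domain $D_d$ does not depend on $c$, and its semigroup is bounded by $e^{\omega t}$ with $\omega=\frac12(\|c\|^2+\|d\|^2)$. The elements of $\cN$ of the form $(x,x\otimes d,v,y)$, $d\in\zz$, are total in $\cN$. The operators $K_{c,d}$ determine $\M$.
\end{lem}
\begin{proof}
If $x=0$, then $y=0$ by (a) and $v=0$ by (c). So $K_{c,d}$ is an operator. By (a),
\[
2\re\ip x{K_{c,d}x}\le\|d\|^2\|x\|^2-\|y\|^2+2\|c\|\|x\|\|y\|\le2\omega\|x\|^2 .
\]
By (b) and Lemma \ref{Lam}, $\lambda-K_{c,d}$ is onto for large $\lambda$. As $\kk$ is a Hilbert space, the Lumer--Phillips theorem shows that $K_{c,d}$ is densely defined and is a generator with the stated bound.

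The isomorphism $\Lambda_{1,0,0}$ maps the span of the elements in question onto a space which contains $\kk\oplus0$, as one sees with $d=0$. This space therefore contains all $(0,x\otimes d)$ with $x\in D_d$, and is dense. Finally $v=K_{0,d}x$ and $E_c^*y=(K_{c,d}-K_{0,d})x$, so the $K_{c,d}$ determine these elements.
\end{proof}

\section{Classification of the Cocycles}

\subsection{The Cocycle of a Relation}

We use the Trotter--Kurtz theorem \cite[Chapter 1, Theorems 6.1 and 6.5]{EK}, rescaled by $e^{\omega t}$. Let $K$ be a generator with $\|e^{tK}\|\le e^{\omega t}$. Let the $K_j$ be generators with the same bound, or let $K_j=(F_j-1)/h_j$ with $\|F_j\|\le e^{\omega h_j}$ and $h_j\downarrow0$. Assume that each $x\in D(K)$ is a limit of vectors $x_j\in D(K_j)$ with $K_jx_j\to Kx$. Then $e^{tK_j}$, respectively $F_j^{[t/h_j]}$, converges strongly to $e^{tK}$, uniformly for bounded $t$.

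\begin{prop}\label{exist}
For every coefficient relation there is a unique cocycle with $P_t^{c,d}=\exp(tK_{c,d})$.
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{prod}. For $h>0$ define
\[
Z_h\big(x-\tfrac h2v,\sqrt h\,u\big)=\big(x+\tfrac h2v,\sqrt h\,y\big),\qquad (x,u,v,y)\in\cN .
\]
As $\Lambda_{2/h,0,0}$ is bijective and $Q\le0$, this is an everywhere defined contraction of $\kk\oplus\uu$. Put
\[
F_h^{c,d}=\big(1,\sqrt hE_c^*\big)\,Z_h\binom1{\sqrt hE_d},\qquad\text{so that}\quad\|F_h^{c,d}\|\le e^{\omega h}.
\]
Let $(x,x\otimes d,v,y)\in\cN$ and $x_h=x-\frac h2v$. Since $\sqrt h\,x_h\otimes d=\sqrt h\,x\otimes d+O(h^{3/2})$, we have
\[
F_h^{c,d}x_h=x+\tfrac h2v+hE_c^*y+O(h^{3/2})=x_h+hK_{c,d}x+O(h^{3/2}).
\]
So $(F_h^{c,d})^{[t/h]}\to\exp(tK_{c,d})$ strongly, uniformly for bounded $t$. The same formula gives $F_h^{0,0}\to1$ strongly. Moreover $\|F_h^{c,d}-F_h^{0,0}\|=O(\sqrt h)$, uniformly for bounded $c,d$.

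Let $I_j=[(j-1)h,jh[$. Embed $\kk\oplus\uu$ isometrically into $\kk\otimes\F_{I_j}$ by $(x,u)\mapsto x+h^{-1/2}u\1_{I_j}$. Let $Z_{h,j}$ be $Z_h$ on the image and $0$ on its orthogonal complement. Then $U_{h,t}=Z_{h,[t/h]}\cdots Z_{h,1}$ is a contraction on $\kk\otimes\F_{[0,t]}$.

Let $f,g$ be step functions on $[0,t]$ with mean values $c_j,d_j$ on $I_j$. Up to a scalar factor tending to $1$, the operator $E_{e(f)}^*U_{h,t}E_{e(g)}$ is the ordered product of the $F_h^{c_j,d_j}$. A bounded number of the $I_j$ contain a jump of $f$ or $g$, and their factors tend strongly to $1$. So the product converges strongly to the right side of \eqref{prod}. Hence $U_{h,t}$ converges weakly to a contraction $U_t$ satisfying \eqref{prod}.
\end{proof}

For bounded selfadjoint $\M$, formula \eqref{bdd} gives
\[
K_{c,d}=B+A_{-1}E_d+E_c^*A_1+E_c^*(1+A_0)E_d .
\]
The same generators arise from \eqref{HP} on taking matrix elements between exponential vectors. So in this case our cocycle is the solution of \eqref{HP}.

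\subsection{The Relation of a Cocycle}

Let $U$ be a cocycle and $\Delta_t=1-U_t^*U_t\ge0$. Let $\Psi_t\in\kk\otimes\F_{[0,t]}$ be given for small $t>0$, with vacuum component $x_t$. There is an orthogonal decomposition
\[
U_t\Psi_t=(x_t+tv_t)+y_t\1_{[0,t]}+r_t ,
\]
where
\[
x_t+tv_t=(U_t\Psi_t)_0,\qquad y_t=\frac1t\int_0^t(U_t\Psi_t)_1(s)\,ds .
\]

\begin{defi}
$(x,u,v,y)$ is a \emph{tangent} of $U$ if there is a family $\Psi_t$ such that, as $t\downarrow0$,
\[
\|x_t-x\|\to0,\qquad\|\Psi_t-x_t-u\1_{[0,t]}\|=o(\sqrt t),
\]
and $v_t\to v$, $y_t\to y$ weakly.
\end{defi}

The tangents form a linear space. For such a family we have $\|\Psi_t\|^2=\|x_t\|^2+t\|u\|^2+o(t)$. Comparison with $\|U_t\Psi_t\|^2$ gives
\begin{equation}\label{energy}
2\re\ip xv+\|y_t\|^2+t^{-1}\|r_t\|^2+t^{-1}\ip{\Psi_t}{\Delta_t\Psi_t}\longrightarrow\|u\|^2 .
\end{equation}
As $\|y\|\le\liminf\|y_t\|$, every tangent satisfies $Q\le0$.

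\begin{lem}\label{tanex}
Let $K'_{c,d}$ be the generator of $P^{c,d}$ and let $x\in D(K'_{d,d})$. Then $\Psi_t=x\otimes e(d\1_{[0,t]})$ defines a tangent $(x,x\otimes d,v,y)$. For every $c$ one has $x\in D(K'_{c,d})$ and $K'_{c,d}x=v+E_c^*y$.
\end{lem}
\begin{proof}
We have $\Psi_t=x+(x\otimes d)\1_{[0,t]}+O(t)$. As $U_t$ is a contraction,
\[
\|(U_t-1)\Psi_t\|^2\le2\re\ip{\Psi_t}{(1-U_t)\Psi_t}=2\re\ip x{(e^{t\|d\|^2}-P_t^{d,d})x}=O(t).
\]
So $U_t\Psi_t-x=O(\sqrt t)$, and $y_t$ is bounded. The vector $e(c\1_{[0,t]})-\Phi-c\1_{[0,t]}$ is orthogonal to $\Phi$ and has norm $O(t)$. Hence
\[
P_t^{c,d}x=P_t^{0,d}x+tE_c^*y_t+O(t^{3/2}).
\]
Taking $c=d$ we find $P_t^{0,d}x-x=O(t)$, and then $P_t^{c,d}x-x=O(t)$ for all $c$. In a Hilbert space this implies $x\in D(K'_{c,d})$. Thus $v_t\to K'_{0,d}x$ and $E_c^*y_t\to(K'_{c,d}-K'_{0,d})x$ for all $c$. Being bounded, $y_t$ converges weakly.
\end{proof}

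\begin{thm}\label{class}
Proposition \ref{exist} defines a bijection from the coefficient relations onto the cocycles. The space $\cN$ of a cocycle is the closure of its space of tangents.
\end{thm}
\begin{proof}
The map is injective by Lemma \ref{K}. Let $U$ be a cocycle and let $\cN$ be the closure of its space of tangents. We have seen that (a) holds.

By Lemma \ref{tanex} with $d=0$, the space $\Lambda_{1,0,0}\cN$ contains $\kk\oplus0$. By the same lemma it then contains $(0,x\otimes d)$ for all $d$ and all $x\in D(K'_{d,d})$. So it is dense, and Lemma \ref{Lam} gives (b).

Let $(0,0,v_0,0)\in\cN$. Add its complex multiples to a tangent $(x,0,v,y)$. Then (a) forces $v_0\perp x$ for all $x\in D(K'_{0,0})$. This proves (c).

So $\cN$ belongs to a coefficient relation. Lemma \ref{tanex} gives $K'_{d,d}\subset K_{d,d}$. These generators are therefore equal, and $D_d=D(K'_{d,d})$. Now the same lemma gives $K_{c,d}\subset K'_{c,d}$, whence $K_{c,d}=K'_{c,d}$.
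\end{proof}

From now on $U$, $\M$ and $\cN$ correspond to each other.

\subsection{Duality}

\begin{prop}\label{dual}
The relation of the dual cocycle is $\tilde\M=-\M^*$.
\end{prop}
\begin{proof}
We claim that for $(x,u,v,y)\in\cN$ and $(x',u',v',y')\in\tilde\cN$
\[
\ip{x'}v+\ip{u'}y=\ip{v'}x+\ip{y'}u .
\]
For $u=x\otimes d$ and $u'=x'\otimes c$ this reads $\ip{x'}{K_{c,d}x}=\ip{\tilde K_{d,c}x'}x$, which holds because $\tilde K_{d,c}=K_{c,d}^*$. The general case follows from Lemma \ref{K}.

In the original variables the claim says $\ip{p'}q+\ip{q'}p=0$. So $\tilde\M\subset-\M^*$. The map $(p',q')\mapsto2p'+iq'$ is already onto on $\tilde\M$, so it suffices to show that it is injective on $-\M^*$. If $(p',q')\in-\M^*$ and $q'=2ip'$, then $\ip{p'}{2p+iq}=0$ for all $(p,q)\in\M$. By (b), $p'=0$.
\end{proof}

\section{The Boundary Problem}

\subsection{Definition of $\fa_\pm$ and $\hat H$}

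As in \cite{vW} we double the origin and write $\R_0=\,]-\infty,-0]+[+0,\infty[$.

\begin{defi}
A vector $\psi\in\Gamma$ \emph{has traces} if for each $k$ the map
\[
s\mapsto(a(s)\psi)_k\in L^2(\R^k;\uu\otimes\zz^{\otimes k})
\]
agrees almost everywhere with a continuous map on $\R_0$. The sequences of its values at $\pm0$ are denoted by $\fa_\pm\psi$.
\end{defi}

These sequences need not have finite Fock norm. For any sequence $\eta$ of square integrable functions put $\eta_{m,n}=\1\{N_-=m,N_+=n\}\eta$. This is $0$ if an index is negative. Using the Fock norm we define the \emph{fluxes}
\[
J_n^+(\psi)=\sum_m\|(\fa_+\psi)_{m,n}\|^2,\qquad J_m^-(\psi)=\sum_n\|(\fa_-\psi)_{m,n}\|^2 .
\]

A \emph{test vector} is a $k$-particle vector $\xi\in\F_\R$, $k\ge0$, which is smooth and has compact support in $(\R\setminus\{0\})^k$. Put $\partial\xi=\sum_i\partial\xi/\partial t_i$. The partial scalar product $\eta[\xi]=E_\xi^*\eta$ involves only $\eta_k$, so it is defined for all our sequences. It lies in $\kk$ or in $\uu$. If $\psi$ has traces and $\phi\in\Gamma$, put
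\[
\nu_{\psi,\phi}(\xi)=\big(\psi[\xi],\ (\fa_+\psi)[\xi],\ \phi[\xi]+\psi[\partial\xi],\ (\fa_-\psi)[\xi]\big).
\]

\begin{defi}
For $\psi,\phi\in\Gamma$ we say that $\psi\in D(\hat H)$ and $-i\hat H\psi=\phi$ if
\begin{itemize}
\item[(H1)] $\psi$ has traces;
\item[(H2)] $J_n^+(\psi)<\infty$ for every $n$;
\item[(H3)] $\nu_{\psi,\phi}(\xi)\in\cN$ for every test vector $\xi$.
\end{itemize}
\end{defi}

By (c) the vector $\phi$ is determined by $\psi$, so $\hat H$ is a linear operator. Condition (H3) is \eqref{bp} in the sense of distributions. In the case \eqref{bdd} it reads
\[
\fa_-\psi=A_1\psi+(1+A_0)\fa_+\psi,\qquad\hat H\psi=i(\partial+B+A_{-1}\fa_+)\psi .
\]
The single terms on the right need not belong to $\Gamma$.

\subsection{Green's Formula}

\begin{lem}\label{green}
Let $\psi$ have traces $u=\fa_+\psi$ and $y=\fa_-\psi$, and let $\phi\in\Gamma$. Let $X$ be bounded and selfadjoint on $\kk$, and write $|\eta|_X=\ip\eta{X\eta}$. Assume that $Q_X(\nu_{\psi,\phi}(\xi))\le0$ for all test vectors. Then the numbers
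\begin{multline*}
\delta_{m,n}=|u_{m,n}|_X-|u_{m,n-1}|_X+|y_{m-1,n}|_X-|y_{m,n}|_X\\
-2\re\ip{\psi_{m,n}}{X\phi_{m,n}}
\end{multline*}
are nonnegative, and $\delta_{0,0}=-Q_X(\nu_{\psi,\phi}(\Phi))$. If equality holds in the assumption, all $\delta_{m,n}$ vanish.
\end{lem}
\begin{proof}
The formula for $\delta_{0,0}$ holds by definition. Let $k=m+n\ge1$ and $O_{m,n}=\,]-\infty,0[^m\times]0,\infty[^n$.

Take a real $\varphi\in C_c^\infty(O_{m,n})$ and $z\in\zz^{\otimes k}$. The symmetrization of $k!\,\varphi\otimes z$ is a test vector $\xi$, and $\eta[\xi]=\int\varphi\,E_z^*\eta_k$ for symmetric $\eta$. Choose for $\varphi$ the translates of a mollifier, and sum the assumed inequality over an orthonormal basis of vectors $z$. For the mollified $k$-particle components, marked by a bar, we obtain
\[
2\re\ip{\bar\psi}{X\bar\phi}-\partial|\bar\psi|_X+|\bar y|_X-|\bar u|_X\le0 .
\]
This holds pointwise on any given compact subset of $O_{m,n}$, once the mollifier is narrow enough. Multiply by $0\le\rho\in C_c^\infty(O_{m,n})$, integrate by parts and remove the mollifier. This gives
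\begin{equation}\label{loc}
\int_{O_{m,n}}\rho\,\big(2\re\ip{\psi_k}{X\phi_k}+|y_k|_X-|u_k|_X\big)+\int_{O_{m,n}}(\partial\rho)\,|\psi_k|_X\le0 .
\end{equation}

Let $r$ be smooth and nondecreasing, with $r=0$ on $[0,1]$ and $r=1$ on $[2,\infty[$. By cutting off at infinity, \eqref{loc} extends to $\rho=\prod_ir(|t_i|/\varepsilon)$. For this function
\[
\partial\rho=\sum_i\operatorname{sgn}(t_i)\,\varepsilon^{-1}r'(|t_i|/\varepsilon)\prod_{j\ne i}r(|t_j|/\varepsilon).
\]
As $\psi$ is symmetric and has traces, the last integral in \eqref{loc} tends for $\varepsilon\downarrow0$ to
\[
n\int_{O_{m,n-1}}|u_{k-1}|_X-m\int_{O_{m-1,n}}|y_{k-1}|_X .
\]
Divide by $m!\,n!$ and use $|\eta_{m,n}|_X=\frac1{m!n!}\int_{O_{m,n}}|\eta_k|_X$. The result is $\delta_{m,n}\ge0$. In the case of equality, apply this to $-X$ as well.
\end{proof}

With $\Pi_{m,n}=\1\{N_-\le m,N_+\le n\}$, summation gives
\begin{multline}\label{sum}
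2\re\ip\psi{X\Pi_{m,n}\phi}+\sum_{m'\le m,\,n'\le n}\delta_{m',n'}\\
=\sum_{m'\le m}|u_{m',n}|_X-\sum_{n'\le n}|y_{m,n'}|_X .
\end{multline}

\subsection{Traces of the Resolvent}

We count the particles from the right or from the left and annihilate only the one with a prescribed number. For $s>0$ put
\begin{align*}
(b_n^+\psi)(s)&=\1\{N_{]s,\infty[}=n\}\,a(s)\psi,\\
(b_m^-\psi)(s)&=\1\{N_{]-\infty,-s[}=m\}\,a(-s)\psi .
\end{align*}
Unlike $a(\cdot)$, these maps are contractions $\Gamma\to L^2(]0,\infty[;\Gamma\otimes\zz)$. Indeed, by \eqref{SI},
\begin{align}
\|b_n^+\psi\|&=\|\1\{N_+>n\}\psi\|,\label{n+}\\
\int_0^\varepsilon\|(b_m^-\psi)(s)\|^2ds&=\|\1\{N_{]-\infty,-\varepsilon[}\le m<N_-\}\psi\|^2 .\label{n-}
\end{align}
Since $U_t$ acts only on $\kk\otimes\F_{[0,t]}$, we have for each $t$ and almost every $s>0$
\begin{equation}\label{inter}
\begin{split}
(b_n^+W(t)\psi)(s)&=W(t)(b_n^+\psi)(s+t),\\
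(b_m^-W(t)\psi)(s+t)&=W(t)(b_m^-\psi)(s).
\end{split}
\end{equation}

\begin{prop}\label{trace}
Let $\psi\in D(H)$ and $\chi=(1+iH)\psi$. Then $b_n^+\psi$ and $b_m^-\psi$ have versions which are continuous on $[0,\infty[$. The vector $\psi$ has traces, and
\[
J_n^+(\psi)\le\tfrac12\|\1\{N_+>n\}\chi\|^2 .
\]
\end{prop}
\begin{proof}
From $\psi=\int_0^\infty e^{-t}W(t)\chi\,dt$ and \eqref{inter} we get
\begin{equation}\label{b+}
(b_n^+\psi)(s)=\int_0^\infty e^{-t}W(t)(b_n^+\chi)(s+t)\,dt .
\end{equation}
By the Schwarz inequality and the continuity of translations in $L^2$, the right side is continuous for $s\ge0$ and bounded by $\|b_n^+\chi\|/\sqrt2$.

Now put $F=b_m^-\psi$. We have
\[
\1\{N_{]-\infty,-\varepsilon[}\le m\}W(\varepsilon)=W(\varepsilon)\1\{N_-\le m\}.
\]
So \eqref{n-} gives
\[
\int_0^\varepsilon\|(b_m^-W(\varepsilon)\psi)(s)\|^2ds\le\|\1\{N_-\le m\}\psi\|^2-\|\1\{N_-\le m\}W(\varepsilon)\psi\|^2 .
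\]
Using $W(\varepsilon)\psi-\psi=O(\varepsilon)$ on both sides, we obtain $\int_0^\varepsilon\|F(s)\|^2ds=O(\varepsilon)$.

Apply $b_m^-$ to the identity $\psi=e^{-t}W(t)\psi+\int_0^te^{-r}W(r)\chi\,dr$. For each $t$ and almost every $s>0$ this gives
\[
F(s+t)=e^{-t}W(t)F(s)+\int_0^te^{-r}W(r)(b_m^-\chi)(s+t-r)\,dr .
\]
The bounded continuous function $F_0(s)=\int_0^se^{-r}W(r)(b_m^-\chi)(s-r)\,dr$ satisfies the same equation. So for $F_1=F-F_0$ we have
\[
\frac1\varepsilon\int_t^{t+\varepsilon}F_1(s)\,ds=e^{-t}W(t)\zeta_\varepsilon,\qquad\zeta_\varepsilon=\frac1\varepsilon\int_0^\varepsilon F_1(s)\,ds .
\]
By the previous paragraph $\zeta_\varepsilon$ stays bounded. So it has a weak limit $\zeta$ along some sequence $\varepsilon\downarrow0$. Lebesgue's differentiation theorem gives $F_1(t)=e^{-t}W(t)\zeta$ almost everywhere. Hence $F$ has a continuous version.

Finally $(a(\pm s)\psi)_k=\sum_{n\le k}((b_n^\pm\psi)(s))_k$ for $s>0$, so $\psi$ has traces. Letting $s\downarrow0$ in each component, we find $\1\{N_+=n\}\fa_+\psi=(b_n^+\psi)(0)$. The bound for the flux follows from \eqref{b+} and \eqref{n+}.
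\end{proof}

\begin{prop}\label{incl}
One has $H\subset\hat H$.
\end{prop}
\begin{proof}
Let $\psi\in D(H)$ and $\phi=-iH\psi$. Only (H3) remains to be shown. By Theorem \ref{class} it suffices to prove that $\nu_{\psi,\phi}(\xi)$ is a tangent for each $k$-particle test vector $\xi$.

For small $t$ we have $\xi\in\F_{\R\setminus[0,t]}$. Let $S_t:\Gamma\to\kk\otimes\F_{[0,t]}$ be the partial scalar product with $\xi$ in this tensor factor. Then $\|S_t\|\le\|\xi\|$ and
\[
U_tS_t=S_tU_t,\qquad(S_t\eta)_0=\eta[\xi],\qquad(S_t\eta)_1(s)=(a(s)\eta)[\xi].
\]
Put $\Psi_t=S_t\psi$, so that $x_t=\psi[\xi]$. As $\psi$ has traces, the one particle part of $\Psi_t$ is $(\fa_+\psi)[\xi]\1_{[0,t]}+o(\sqrt t)$.

The squared norm of the part with at least two particles is at most $\|\xi\|^2$ times
\[
\|\1\{N_{[0,t]}\ge2,\,N_{]t,\infty[}\le k\}\psi\|^2\le\sum_{n\le k}\int_0^t\|\1\{N_{[0,t]}\ge1\}(b_n^+\psi)(s)\|^2ds .
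\]
This inequality follows from \eqref{SI} on keeping the term in which $s$ is the largest point of $w$ in $[0,t]$. The right side is $o(t)$, because $b_n^+\psi$ is continuous at $0$ and $\1\{N_{[0,t]}\ge1\}\to0$ strongly.

Next, $U_t\Psi_t=S_t\Theta(-t)W(t)\psi$. Its vacuum component is $(W(t)\psi)[\Theta(t)\xi]$. Hence $v_t\to\phi[\xi]+\psi[\partial\xi]$. Replacing $W(t)\psi$ by $\psi$ changes $y_t$ by $O(\sqrt t)$. So
\[
y_t=\frac1t\int_0^t(a(s-t)\psi)[\Theta(t)\xi]\,ds+O(\sqrt t)\longrightarrow(\fa_-\psi)[\xi].\qedhere
\]
\end{proof}

\subsection{The Generator of a Contraction Cocycle}

Let $\Gamma_{\le n}$ be the range of $\1\{N_+\le n\}$. Since $N_+W(t)=W(t)N_{]t,\infty[}$, this subspace is invariant under $W(t)$. If $\psi\in\Gamma_{\le n}$ has traces, then $J^+_{n'}(\psi)=0$ for $n'\ge n$.

\begin{thm}\label{gen}
For every cocycle, $H$ is the restriction of $\hat H$ to
\[
D(H)=\{\psi\in D(\hat H):\ \lim_nJ_n^+(\psi)=0\}.
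\]
The space $\bigcup_nD(\hat H)\cap\Gamma_{\le n}$ is a core for $H$.
\end{thm}
\begin{proof}
Let $H'$ be the stated restriction. By Propositions \ref{trace} and \ref{incl} we have $H\subset H'$. Let $\psi\in D(H')$ and $\phi=-iH'\psi$. Formula \eqref{sum} with $X=1$ gives $2\re\ip\psi{\Pi_{m,n}\phi}\le J_n^+(\psi)$. So $\re\ip\psi\phi\le0$, and $1+iH'$ is injective. As $1+iH$ is onto, $H=H'$.

The last space in the theorem equals $\bigcup_nD(H)\cap\Gamma_{\le n}$. It is dense and invariant under $W(t)$, so it is a core.
\end{proof}

\section{Isometry}

\subsection{Non-explosion}

\begin{defi}
A coefficient relation is \emph{non-explosive} if there is a $\mu>0$ such that $X=0$ is the only bounded operator $X\ge0$ on $\kk$ with
\begin{equation}\label{expl}
2\re\ip x{Xv}+\ip y{Xy}=\mu\ip x{Xx}\qquad\text{for all }(x,0,v,y)\in\cN .
\end{equation}
\end{defi}

In the case \eqref{bdd} this is the equation $B^*X+XB+A_1^*XA_1=\mu X$. It has no nonzero solution for large $\mu$. So bounded selfadjoint operators $\M$ are non-explosive.

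\subsection{The Criterion}

\begin{thm}\label{iso}
All $U_t$ are isometric iff $\M$ is symmetric and non-explosive. In that case \eqref{expl} has no nonzero bounded solution $X\ge0$ for any $\mu>0$, and $J_m^-(\psi)\to0$ for all $\psi\in D(H)$.
\end{thm}
\begin{proof}
\emph{Necessity.} Let $\psi\in D(H)$ and $\phi=-iH\psi$. By isometry $\re\ip\psi\phi=0$. Take $X=1$ in \eqref{sum} and let $n\to\infty$. This gives
\[
\delta_{0,0}+J_m^-(\psi)\le-2\re\ip\psi{\1\{N_-\le m\}\phi}.
\]
The right side tends to $0$ as $m\to\infty$. So $J_m^-(\psi)\to0$ and $Q(\nu_{\psi,\phi}(\Phi))=0$.

The quadruples $\nu_{\psi,\phi}(\Phi)$ are dense in $\cN$. To see this, let $(x',u')\in\kk\oplus\uu$ and define $\psi$ by $\psi-\phi=x'+\varepsilon^{-1}u'\1_{[0,\varepsilon]}$. By \eqref{b+},
\[
\Lambda_{1,0,0}\,\nu_{\psi,\phi}(\Phi)=\Big(x',\ \frac1\varepsilon\int_0^\varepsilon e^{-t}P_t^{0,0}u'\,dt\Big)\longrightarrow(x',u')
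\]
as $\varepsilon\downarrow0$. Hence $Q=0$ on $\cN$, and $\M$ is symmetric.

Let $X\ge0$ solve \eqref{expl} for some $\mu>0$, and let $\psi\in D(H)\cap\Gamma_{\le0}$. Then $\fa_+\psi=0$. So Lemma \ref{green} applies, with equality, to $\psi$ and $\phi-\frac\mu2\psi$. Put $n=0$ in \eqref{sum} and let $m\to\infty$. As $J_m^-(\psi)\to0$, we get
\[
2\re\ip\psi{X\phi}=\mu\ip\psi{X\psi}.
\]
The same holds for $W(t)\psi$, so $\ip{W(t)\psi}{XW(t)\psi}=e^{\mu t}\ip\psi{X\psi}$. The left side is bounded, whence $X\psi=0$. These $\psi$ are dense in $\Gamma_{\le0}$, so $X=0$.

\emph{Sufficiency.} As $Q=0$ on $\cN$, formula \eqref{energy} shows for every family defining a tangent that
\begin{equation}\label{strong}
\|y_t-y\|\to0,\qquad\|r_t\|^2=o(t),\qquad\ip{\Psi_t}{\Delta_t\Psi_t}=o(t).
\end{equation}

We first treat the vacuum. By the cocycle law, the maps $\mathcal T_t(Y)=E_\Phi^*U_t^*YU_tE_\Phi$ form a semigroup of normal positive contractions of $B(\kk)$. Let $(x,0,v,y)\in\cN$. By Lemma \ref{tanex} it is the tangent of the constant family $\Psi_t=x$. So \eqref{strong} gives, for bounded selfadjoint $Y$,
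\[
\frac d{dt}\ip x{\mathcal T_t(Y)x}\Big|_{t=+0}=Q_Y(x,0,v,y).
\]
Take $\mu$ as in the definition of non-explosion and put $Y=\int_0^\infty e^{-\mu s}\mathcal T_s(1)\,ds$. Then $\mathcal T_t(Y)=e^{\mu t}\int_t^\infty e^{-\mu s}\mathcal T_s(1)\,ds$, so the derivative equals $\ip x{(\mu Y-1)x}$. As $Q=0$ on $\cN$, the operator $X=1-\mu Y\ge0$ solves \eqref{expl}. Hence $X=0$ and $\mathcal T_t(1)=1$. This means $\Delta_tE_\Phi=0$.

Now fix $d\in\zz$, write $e_t=e(d\1_{[0,t]})$ and put
\[
T_t^d=t^{-1}E_{e_t}^*\Delta_tE_{e_t}=t^{-1}E_{e_t-\Phi}^*\Delta_tE_{e_t-\Phi}.
\]
The second expression shows that these positive operators stay bounded as $t\downarrow0$. By Lemma \ref{tanex} and \eqref{strong} we have $\ip x{T_t^dx}\to0$ for $x\in D_d$. So $T_t^d\to0$ strongly, and the same holds for its ampliations.

Let $g$ be a right continuous step function and $\zeta=x\otimes e(g)$. Fix $s\ge0$ and put $\eta=U_s(x\otimes e(g\1_{]-\infty,s]}))$. For small $t>0$ the cocycle law gives
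\[
\|U_s\zeta\|^2-\|U_{s+t}\zeta\|^2=t\,\ip\eta{T_t^{g(s)}\eta}\,\|e(g\1_{]s+t,\infty[})\|^2=o(t).
\]
So the continuous function $s\mapsto\|U_s\zeta\|^2$ has right derivative $0$ everywhere, and it is constant. As $\Delta_s\ge0$, we get $\Delta_s\zeta=0$. These vectors $\zeta$ are total.
\end{proof}

\section{The Hamiltonian}

\subsection{Characterization of the Hamiltonian}

Let $H_0$ be the restriction of $\hat H$ to the vectors for which both $J_n^+(\psi)$ and $J_m^-(\psi)$ tend to $0$. By Theorem \ref{gen} we have $H_0\subset H\subset\hat H$. If $\M$ is symmetric, \eqref{sum} shows that $\ip\psi{H_0\psi}$ is real. So $H_0$ is the symmetric realization of the boundary problem \eqref{bp}.

\begin{thm}\label{main}
Let $U$ be any cocycle and $\M$ its coefficient relation. The following are equivalent.
\begin{itemize}
\item[(i)] All $U_t$ are unitary.
\item[(ii)] $\M$ is selfadjoint, and $\M$ and $-\M$ are non-explosive.
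\item[(iii)] $\hat H$ is selfadjoint.
\item[(iv)] $H_0$ is densely defined and essentially selfadjoint.
\end{itemize}
If they hold, then $H=\hat H=H_0$ with equality of domains. Thus $\M\mapsto\hat H$ is a bijection from the coefficient relations satisfying {\rm(ii)} onto the Hamiltonians of all strongly continuous unitary cocycles.
\end{thm}
\begin{proof}
Condition (i) says that $U$ and $\tilde U$ are isometric. By Proposition \ref{dual} and Theorem \ref{iso}, this holds iff $\M$ and $-\M^*$ are symmetric and non-explosive. As $\M$ is closed, that is condition (ii).

Under (iii) the operator $-i\hat H$ generates a unitary group and extends $-iH$. Under (iv) the closure of $-iH_0$ generates a unitary group and is extended by $-iH$. In either case the two generators coincide, and (i) follows.

Assume (i). Then $H$ is selfadjoint, and $H=H_0$ by Theorem \ref{iso}. It remains to prove $D(\hat H)\subset D(H)$. Let $\psi\in D(\hat H)$ and $\psi'\in D(H)\cap\Gamma_{\le n}$. Put $\phi=-i\hat H\psi$, $\phi'=-iH\psi'$, $y=\fa_-\psi$ and $y'=\fa_-\psi'$.

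As $\M$ is symmetric, \eqref{sum} holds on $D(\hat H)$ with $X=1$ and all $\delta_{m',n'}=0$. We polarize it and use $J_n^+(\psi')=0$. This gives
\[
\ip{\psi'}{\Pi_{m,n}\phi}+\ip{\phi'}{\Pi_{m,n}\psi}=-\sum_{n'\le n}\ip{y'_{m,n'}}{y_{m,n'}}.
\]
Again by \eqref{sum},
\[
\sum_{n'\le n}\|y_{m,n'}\|^2\le J_n^+(\psi)+2\|\psi\|\|\phi\| .
\]
This bound is finite by (H2) and independent of $m$. By Theorem \ref{iso} we have $J_m^-(\psi')\to0$. Let $m\to\infty$. As $\psi'$ and $\phi'$ lie in $\Gamma_{\le n}$, we obtain
\[
\ip{\psi'}{\hat H\psi}=\ip{H\psi'}\psi .
\]
The vectors $\psi'$, with $n$ arbitrary, form a core for $H$. Hence $\psi\in D(H^*)=D(H)$.
\end{proof}

For bounded $\M$ the theorem identifies the closure which occurs in \cite{vW}.

\subsection{Continuity}

The next statement is a Trotter--Kato theorem for arbitrary unitary cocycles. For solutions of quantum stochastic differential equations, a theorem of this type is proved in \cite{BHS}.

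\begin{prop}
Let $U^j$ and $U$ be unitary cocycles with relations $\M_j$, $\M$ and Hamiltonians $H_j$, $H$. Then $H_j\to H$ in the strong resolvent sense iff $(2+i\M_j)^{-1}\to(2+i\M)^{-1}$ strongly.
\end{prop}
\begin{proof}
The resolvents $(2+i\M_j)^{-1}$ are uniformly bounded. So the second condition says that each $\nu\in\cN$ is a limit of elements $\nu_j\in\cN_j$.

Assume this, and let $\nu=(x,x\otimes d,v,y)$. Put $\Lambda=\Lambda_{\lambda,0,d}$ with $\lambda$ large. By Lemma \ref{Lam} there are $\nu_j'\in\cN_j$ with $\Lambda\nu_j'=\Lambda\nu$, and
\[
\|\nu_j'-\nu_j\|\le C_\lambda\|\Lambda(\nu-\nu_j)\|\to0 .
\]
The $\nu_j'$ have the form $(x_j,x_j\otimes d,v_j,y_j)$. So $x_j\to x$ and $K^j_{c,d}x_j\to K_{c,d}x$. By the Trotter--Kurtz theorem and \eqref{prod}, $U_t^j\to U_t$ weakly. The convergence is strong because all these operators are unitary. Hence the resolvents of the $H_j$ converge.

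Conversely, let $H_j\to H$. Then the $U_t^j$ and their adjoints converge strongly. So do the associated semigroups and their adjoints. For large $\lambda$ the same then holds for $(\lambda-K^j_{c,d})^{-1}$ and its adjoint.

Let $(x,x\otimes d,v,y)\in\cN$. The case $c=0$ gives $(x_j,x_j\otimes d,v_j,y_j)\in\cN_j$ with $x_j\to x$ and $v_j\to v$. From $Q=0$ we get $\|y_j\|\to\|y\|$. Let $y'$ be a weak limit point of the $y_j$, and pass to the weak limit in
\[
x_j=(\lambda-K^j_{c,d})^{-1}(\lambda x_j-v_j-E_c^*y_j).
\]
This gives $K_{c,d}x=v+E_c^*y'$ for all $c$, so $y'=y$. Thus $y_j\to y$ in norm. The limits of sequences $\nu_j\in\cN_j$ form a closed subspace, and by Lemma \ref{K} it contains $\cN$.
\end{proof}

\begin{cor}
Every unitary cocycle is a strong limit of cocycles with bounded selfadjoint $\M$, that is, of Hudson--Parthasarathy evolutions with bounded coefficients of the form \eqref{coef}.
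\end{cor}
\begin{proof}
A selfadjoint relation is the orthogonal sum of a selfadjoint operator and a relation $\{0\}\times\mathfrak m$ on a closed subspace $\mathfrak m$. Truncate the operator spectrally at $\pm j$, and replace the second summand by $j$ times the identity of $\mathfrak m$.
\end{proof}

\subsection{Three Examples}

\begin{exa}[A cocycle without a coefficient matrix]
Let $\zz=\C$ and $\kk=L^2[0,1]$, and fix a unit vector $b\in\kk$. Let $\cN$ consist of the quadruples with $x$ in the Sobolev space $H^1[0,1]$ and
\[
v=-x',\qquad\ip bu=x(0),\qquad y=u+(x(1)-x(0))\,b .
\]
Then $Q=0$ on $\cN$, and (c) is clear. Condition (b) holds because $2x+x'$ and $x(0)$ can be prescribed. Passing to $-\M$ replaces $(x,u,v,y)$ by $(x,y,-v,u)$. After reflection of $[0,1]$ this is a relation of the same kind. So $\M$ is selfadjoint.

Let $X$ solve \eqref{expl}. Integration along the shift semigroup $P^{0,0}$ gives
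\[
\ip x{Xx}=\ip b{Xb}\int_0^1e^{-\mu t}|x(1-t)|^2dt ,
\]
first for $x\in D_0$ and then for all $x$. The choice $x=b$ shows $\ip b{Xb}=0$, so $X=0$. The same argument applies to $-\M$.

Hence the cocycle is unitary and its Hamiltonian is $\hat H$. However, $D_0\cap D_d$ is orthogonal to $b$ for $d\ne0$. So the generators $K_{c,d}$ have no common dense domain, and they do not come from operators $A_1,A_0,A_{-1},B$ with a common dense domain. This is the phenomenon discovered by Journ\'e.
\end{exa}

For the other two examples let $L:\kk\to\uu$ be closed and densely defined. Then $\M(x,p)=(-iL^*p,\,iLx)$ is a selfadjoint operator, and $\cN$ is given by
\begin{equation}\label{L}
y-u=Lx,\qquad v=-\tfrac12L^*(u+y).
\end{equation}

\begin{exa}[The traces cannot be required to lie in the Fock space]
Let $\kk$ have the orthonormal basis $e_0,e_1,\dots$. Let $\zz$ have the orthonormal basis $z_1,z_2$, whose indices we call colours. Define $L$, on its natural domain, by
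\[
Le_0=\sum_{j\ge1}2^{-j}e_j\otimes z_1,\qquad Le_j=8^je_j\otimes z_2\quad(j\ge1).
\]
Putting $x=e_j$ in \eqref{expl} gives $Xe_j=0$ for $j\ge1$. Then $x=e_0$ gives $X=0$. The same holds for $-\M$, so the cocycle is unitary.

Let $\psi\in D(H)$ and $\phi=-iH\psi$. Assume that $u=\fa_+\psi$ and $y=\fa_-\psi$ have finite Fock norm. We show that $\psi\perp e_0\otimes\Phi$. So these vectors are not even dense in $\Gamma$.

Denote components along $e_j$ and $e_j\otimes z_\alpha$ by upper indices. For $j\ge1$ the elements of $\cN$ satisfy
\[
y^{j1}-u^{j1}=2^{-j}x^0,\qquad y^{j2}-u^{j2}=8^jx^j,
\]
\[
2\re\big(\overline{x^j}v^j\big)+|y^{j2}|^2-|u^{j2}|^2=0 .
\]
Apply the proof of Lemma \ref{green} to the last identity. This time sum only over those basis tensors $z$ which have $m_\alpha$ factors of colour $\alpha$ to the left of $0$ and $n_\alpha$ to the right. Write $m=(m_1,m_2)$ and $n=(n_1,n_2)$, and let $1_\alpha$ be the unit multi-indices. We obtain
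\begin{multline*}
2\re\ip{\psi^j_{m,n}}{\phi^j_{m,n}}=\|u^{j2}_{m,n}\|^2-\|y^{j2}_{m,n}\|^2\\
+\sum_{\alpha=1,2}\big(\|y^{j\alpha}_{m-1_\alpha,n}\|^2-\|u^{j\alpha}_{m,n-1_\alpha}\|^2\big).
\end{multline*}
Sum over $m_2$ and $n_2$. The terms of colour $2$ are summable by assumption, and they cancel. The cases $(m_1,n_1)=(1,0)$ and $(0,1)$ then bound the vacuum components:
\[
|y_0^{j1}|^2\le2\|\psi^j\|\|\phi\|,\qquad|u_0^{j1}|^2\le2\|\psi^j\|\|\phi\| .
\]
As $8^j\|\psi^j\|\le\|y-u\|$, it follows that
\[
|\psi_0^0|^2=4^j|y_0^{j1}-u_0^{j1}|^2\le8\cdot2^{-j}\|y-u\|\|\phi\|
\]
for all $j\ge1$. So $\psi_0^0=0$.
\end{exa}

\begin{exa}[Condition (H2) cannot be omitted]
Take $\kk=\zz=\C$ and $L=1$ in \eqref{L}, so that $y=u+x$ and $v=-u-x/2$. Let $\theta(t)=e^t\1\{t<0\}$ and $\mathcal E=\exp a^+(\theta)$, where $a^+$ is the creation operator. The operator $\mathcal E$ is bounded on each $k$-particle space.

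For symmetric $\eta_k\in C_c^\infty(\R^k)$ with $\eta_0=1$, consider the sequence $\psi=\sum_k\mathcal E\eta_k$. Since $a(s)\mathcal E=\mathcal E(a(s)+\theta(s))$, it has the traces
\[
\fa_+\psi=\sum_k\mathcal Ea(0)\eta_{k+1},\qquad\fa_-\psi=\fa_+\psi+\psi .
\]
Since $\theta'=\theta$ off the origin, (H3) holds for the sequence $\phi=\psi+\sum_k\mathcal E\zeta_k$, where $\eta_{-1}=0$ and
\[
\zeta_k=(\partial-\tfrac32)\eta_k+a^+(\theta)\eta_{k-1}-a(0)\eta_{k+1}.
\]

We choose recursively $\eta_{k+1}=a^+(\beta)\xi$. Here $\xi$ is a $k$-particle test vector and $\beta\in C_c^\infty(\R)$ satisfies $\beta(0)=1$, so that $a(0)\eta_{k+1}=\xi$. Test vectors are dense in the $k$-particle space, so we can pick $\xi$ with $\|\mathcal E\zeta_k\|\le2^{-k-2}$. Then we pick $\beta$ so small in $L^2$ that $\|\mathcal E\eta_{k+1}\|\le2^{-k}$.

Now $\psi$ and $\phi$ lie in $\Gamma$ and satisfy (H1) and (H3). But $\|\psi\|\ge1$ and $\|\phi-\psi\|\le\frac12$, so $\re\ip\psi\phi>0$. Without (H2) the operator $\hat H$ would not be symmetric.
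\end{exa}

\end{document}
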